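\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\Spec}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Maximal orthogonal Latin rectangles and a conjecture of Hor\'ak, Rosa and \v{S}ir\'a\v{n}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of mutually orthogonal $r\times n$ Latin rectangles is called maximal if it cannot
be extended by a further row. Hor\'ak, Rosa and \v{S}ir\'a\v{n} conjectured in 1997 that
for large $n$ a maximal pair exists exactly when $n/3<r\le n$. We prove this conjecture
and its analogue for any number $t\ge2$ of rectangles: for all sufficiently large $n$, a
maximal set of $t$ rectangles exists if and only if $n/(t+1)<r\le n$. The constructions
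are elementary. They work as soon as $n$ exceeds a fixed polynomial in $t$, and for pairs
they work for all $n\ge504$. The nonexistence part is deduced from the multipartite
Hajnal--Szemer\'edi theorem.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Let $1\le r\le n$ and let $X$ be a set of $n$ symbols. An $r\times n$ Latin rectangle is
an array in which every row is a permutation of $X$ and no column contains a symbol twice.
Two such rectangles are orthogonal if superimposing them gives $rn$ different ordered
pairs. A set of $t$ mutually orthogonal Latin rectangles (MOLR) is \emph{maximal} if it is
impossible to append one row to each of them so that the result is again a set of $t$
MOLR. Thus maximality refers to the rows and not to the number of rectangles, and for
$r=n$ it holds trivially. Let $\Spec_t(n)$ be the set of all $r$ for which there is a
maximal set of $t$ MOLR of size $r\times n$.

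In 1945 M.~Hall \cite{Hall45} showed that every Latin rectangle can be completed to a
Latin square, so $\Spec_1(n)=\{n\}$. Orthogonal rectangles behave differently. In 1997
P.~Hor\'ak, A.~Rosa and J.~\v{S}ir\'a\v{n} \cite{HRS97} gave several constructions of
maximal pairs and conjectured that, for $n$ large enough, $\Spec_2(n)$ consists of all $r$
with $n/3<r\le n$; see also the survey \cite{Rosa15}. Direct sums produce maximal pairs
for $n/3<r\le n/2$, and the marriage theorem excludes $r\le n/4$. A direct sum can never
have more than $n/2$ rows, and to our knowledge only special families of parameters were
known above this bound.

We will show that for every $t\ge2$ and all sufficiently large $n$
\[
 \Spec_t(n)=\Bigl\{\,r\in\Z \;\Big|\; \frac{n}{t+1}<r\le n\,\Bigr\}.
\]
The main work lies in the range $r>n/2$. There we run R.M.~Wilson's construction for
orthogonal Latin squares \cite{Wi74} on ingredients which lack some of their rows. These
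ingredients are chosen with a common obstruction to extension, which then passes to the
large rectangles. Complete and incomplete ingredients can be mixed freely, and this lets
us prescribe the number of rows.

We first fix the notation. Throughout, $t\ge2$. Let $N(n)$ denote the maximal number of
mutually orthogonal Latin squares of order $n$. By the theorem of Chowla, Erd\H{o}s and
Straus \cite{CES60}, $N(n)$ tends to infinity with $n$.

Index the rows by a set $R$ of size $r$ and the columns by $X$. For a cell in row $\rho$
and column $x_0$ write down the \emph{word} $(\rho;x_0,x_1,\ldots,x_t)$, where $x_i$ is
the entry of the $i$-th rectangle in this cell. We speak of the row position and of the
positions $0,\ldots,t$. In this way a set of $t$ MOLR becomes a set
$C\subseteq R\times X^{t+1}$ of $rn$ words, any two of which agree in at most one of the
$t+2$ positions. Conversely, in such a set $C$ every pair in $R\times X$ appears exactly
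once in the row position and position $i$, so $C$ describes $t$ MOLR. We call $C$ an
\emph{$(r,n)$-code}, and $n-r$ its \emph{deficiency}. A code of deficiency $0$ is
\emph{complete}. A complete code of order $n$ exists if and only if $N(n)\ge t$. We may
rename the entries in each position separately, and so make any given word constant.

The \emph{leave} of $C$ is the $(t+1)$-partite graph with parts $\{i\}\times X$,
$0\le i\le t$, in which $(i,a)$ and $(j,b)$, $i\ne j$, are adjacent if no word of $C$ has
$a$ in position $i$ and $b$ in position $j$. Every vertex has exactly $n-r$ neighbours in
each of the other parts. A row can be appended to $C$ if and only if the vertices of the
leave can be partitioned into $n$ cliques of size $t+1$. Two symbols $a,b\in X$, possibly
equal, are \emph{linked} if $(i,a)$ and $(j,b)$ are adjacent for some $i\ne j$. A complete
code has no linked symbols.

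In section~\ref{sect:inflation} we describe two obstructions to extension and the
construction which transports them. In section~\ref{sect:spectrum} we determine
$\Spec_t(n)$. Section~\ref{sect:remarks} discusses how large $n$ has to be and gives the
bound $504$ for pairs.

\section{Obstructions and inflation}
\label{sect:inflation}

Both obstructions only depend on which symbols are linked.

\begin{proposition}
\label{prop:obstruction}
An $(r,n)$-code with symbol set $X$ is maximal in each of the following cases.
\begin{enumerate}
\item[(I)] There is a set $S\subseteq X$ with $(t+1)|S|>n$ such that no element of $S$ is
linked to an element of $S$.
\item[(II)] There are disjoint nonempty sets $Y,Z\subseteq X$ such that elements of $Y$
are linked only to elements of $Z$, and elements of $Z$ only to elements of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (I) a clique of the leave contains at most one of the $(t+1)|S|$ vertices $(i,a)$
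with $a\in S$. So $n$ cliques cannot cover all of them. In case (II) let $y\in Y$ and
suppose that $(0,y),(1,a),(2,b)$ form a triangle. Then $a,b\in Z$, and $a$ is linked to
$b$, a contradiction. Since $t\ge2$, the vertex $(0,y)$ lies in no clique of size $t+1$.
\end{proof}

The union of an $(r,n_1)$-code and an $(r,n_2)$-code with the same rows and disjoint
symbol sets is an $(r,n_1+n_2)$-code, their \emph{direct sum}. If the first summand is
complete, then none of its symbols is linked to one of its symbols in the direct sum.

For obstruction (II) we start from a very small example. The two words $(1;1,\ldots,1)$
and $(1;2,\ldots,2)$ form a maximal $(1,2)$-code, and we can put this code into a hole of
order two. Let us call a code \emph{twisted} if it has deficiency one, has two symbols $1$
and $2$ each of which is linked only to the other, and contains a word with neither $1$
nor $2$ in the positions $0,\ldots,t$.

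\begin{proposition}
\label{prop:hole}
Let $|X|=n>2$ and $1,2\in X$. Let $D\subseteq X\times X^{t+1}$ be a set of $n^2-4$ words
such that any two agree in at most one position and each has at most one entry in
$\{1,2\}$, the row entry included. Then there is a twisted code of order $n$.
\end{proposition}

\begin{proof}
In any two positions the words of $D$ show $n^2-4$ different pairs, none of them in
$\{1,2\}^2$. So they show each of the other pairs exactly once. In particular the rows $1$
and $2$ contain $n-2$ words each, and these words have neither $1$ nor $2$ in the
positions $0,\ldots,t$.

Delete the words of row $2$ and add $(1;1,\ldots,1)$ and $(1;2,\ldots,2)$. A new word
agrees with any other word in at most one position, and we now have $n^2-n$ words. So we
have an $(n-1,n)$-code. In any two of the positions $0,\ldots,t$ a pair $(a,x)$ with
$a\in\{1,2\}$ and $x\notin\{1,2\}$ still occurs, because the word which showed it was not
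deleted. The pairs $(1,1)$ and $(2,2)$ occur in the new words. Hence $1$ and $2$ are
linked only to each other. Any word of $D$ in row $1$ has the last required property.
\end{proof}

We now turn to Wilson's construction \cite{Wi74}. Let $M$ be a set of $m$ elements, where
$N(m)\ge t+1$. Then there is a set $T\subseteq M^{t+3}$ of $m^2$ words
\[
 w=(\mu;y_0,\ldots,y_t;e)
\]
which show every pair from $M\times M$ exactly once in any two positions. Let
$U\subseteq M$ have $u$ elements, let $Q$ have $q$ elements and let $\infty\notin Q$. For
every $\mu\in M$ we choose
\begin{itemize}
\item an $(r_\mu,q)$-code $A_\mu$ with row set $R_\mu$ and symbol set $Q$,
\item an $(r_\mu+1,q+1)$-code $B_\mu$ with row set $R_\mu\cup\{\infty\}$ and symbol set
$Q\cup\{\infty\}$ which contains the constant word $(\infty;\infty,\ldots,\infty)$.
\end{itemize}
These are the \emph{ingredients}. Note that $A_\mu$ and $B_\mu$ have the same deficiency
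$q-r_\mu$. Put
\[
 X:=(M\times Q)\cup U,\qquad R:=\{(\mu,\rho)\mid \mu\in M,\ \rho\in R_\mu\}\cup U,
\]
so that $n:=|X|=mq+u$ and $r:=|R|=u+\sum_\mu r_\mu$.

Let $w=(\mu;y_0,\ldots,y_t;e)\in T$. If $e\notin U$ we take all words of $A_\mu$. If
$e\in U$ we take all words of $B_\mu$ except $(\infty;\infty,\ldots,\infty)$. From each
such word $(\rho;a_0,\ldots,a_t)$ we derive the word
\[
 \bigl((\mu,\rho);(y_0,a_0),\ldots,(y_t,a_t)\bigr)\in R\times X^{t+1},
\]
where a pair with second component $\infty$ is to be read as $e$. Let $D$ be the set of
all words derived in this way. Finally define $\pi:X\to Q\cup\{\infty\}$ by $\pi(y,a):=a$
and $\pi(e):=\infty$ for $e\in U$.

\begin{proposition}
\label{prop:inflation}
\leavevmode
\begin{enumerate}
\item[(a)] Every word of $D$ has at most one entry in $U$, any two words of $D$ agree in
at most one position, and $|D|=rn-u^2$.
\item[(b)] Let $H$ be a complete code whose rows and symbols are indexed by $U$. Then
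$C:=D\cup H$ is an $(r,n)$-code of deficiency $\sum_\mu(q-r_\mu)$. If $x$ and $x'$ are
linked in $C$, then $\pi(x)$ and $\pi(x')$ are linked in one of the ingredients.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Any other word of $B_\mu$ agrees with $(\infty;\infty,\ldots,\infty)$ in at most one
position. This gives the first assertion.

For fixed $w$ the substitution is injective in each position. So two words derived from
the same $w$ agree at most once. Now take words derived from $w\ne w'$. If they agree in a
position with an entry outside $U$, then $w$ and $w'$ agree in that position. If they
agree with an entry in $U$, which can happen in one position only, then $w$ and $w'$ agree
in their last position. Two agreements would therefore give two agreements of $w$ and
$w'$, which is impossible.

Every $\mu$ is the first entry of $m$ words of $T$, and exactly $u$ of these have their
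last entry in $U$. Thus
\[
 |D|=\sum_{\mu}\Bigl((m-u)\,r_\mu q+u\bigl((r_\mu+1)(q+1)-1\bigr)\Bigr)
    =n\sum_\mu r_\mu+umq=rn-u^2 .
\]

(b) By (a), a word of $H$ agrees with a word of $D$ at most once, and $|C|=rn$. So $C$ is
an $(r,n)$-code, and $n-r=\sum_\mu(q-r_\mu)$.

Suppose that no word of $C$ has $x$ in position $i$ and $x'$ in position $j\ne i$. Since
$H$ is complete, $x$ and $x'$ are not both in $U$, and we may assume $x=(y,a)$. If
$x'=(y',a')$, let $w\in T$ be the word with $y_i=y$ and $y_j=y'$. If $x'\in U$, let
$w\in T$ be the word with $y_i=y$ and last entry $x'$. Consider the ingredient used for
$w$. If it had a word with $\pi(x)$ in position $i$ and $\pi(x')$ in position $j$, then
this word would differ from $(\infty;\infty,\ldots,\infty)$, since $\pi(x)=a\ne\infty$.
The word derived from it would have $x$ in position $i$ and $x'$ in position $j$, contrary
to our assumption. Hence $\pi(x)$ and $\pi(x')$ are linked in this ingredient.
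\end{proof}

So the deficiencies of the ingredients add up, while an obstruction which they all share
can be pulled back along $\pi$.

\section{The spectrum}
\label{sect:spectrum}

Fix an integer $c\ge5$ such that $N(x)\ge t+1$ for all $x\ge c$, and let
$n\ge(c+2)^4$. We construct maximal codes of order $n$ in three ranges, writing $d:=n-r$
for the deficiency. For $d=0$ any complete code will do.

\bigskip

Let first $n/(t+1)<r\le n/2$. For $t=2$ the following argument goes back to \cite{HRS97}.
From $t+1\le N(c)<c$ we get $n-r\ge r>n/c\ge c$. So there are complete codes of orders $r$
and $n-r$. Form the direct sum of the first one and $r$ rows of the second one. The symbol
set $S$ of the first summand satisfies $(t+1)|S|=(t+1)r>n$. Hence the sum is maximal by
proposition~\ref{prop:obstruction}(I), and we have

\begin{theorem}
\label{thm:low}
If $n\ge(c+2)^4$ and $n/(t+1)<r\le n/2$, then $r\in\Spec_t(n)$.
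\end{theorem}

\bigskip

Next let $(c+1)(c+2)\le d\le n/2$. Put $q:=2c+3$ and write
\[
 n=mq+u,\qquad c\le u\le c+q-1=3c+2 .
\]
Since $n\ge(2c+3)(3c+2)+c$, we have $m\ge3c+2\ge u$. So $N(m)\ge t+1$, and there is a
complete code of order $u$. Moreover $n\le(2c+4)m$.

Fix $S_0\subseteq Q$ with $|S_0|=c$. For $\delta\in\{c+2,c+3\}$ we build a pair of
ingredients of deficiency $\delta$. Let $p:=q-\delta\in\{c+1,c\}$ and choose $P$ with
$S_0\subseteq P\subseteq Q$ and $|P|=p$. Then $|Q\setminus P|=\delta\ge p+1$.
\begin{itemize}
\item Let $A$ be the direct sum of a complete code on $P$ and $p$ rows of a complete code
on $Q\setminus P$.
\item Let $B$ be the direct sum of a complete code on $P\cup\{\infty\}$ containing
$(\infty;\infty,\ldots,\infty)$ and $p+1$ rows of a complete code on $Q\setminus P$.
\end{itemize}
Neither in $A$ nor in $B$ is an element of $S_0$ linked to an element of $S_0$. The same
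is true for complete ingredients of orders $q$ and $q+1$, which have deficiency $0$.

The sums of $j$ numbers from $\{c+2,c+3\}$ are all the integers from $j(c+2)$ to $j(c+3)$.
For $j\ge c+1$ we have $(j+1)(c+2)\le j(c+3)+1$, so there is no gap between this interval
and the next one. Taking $c+1\le j\le m$ we obtain all integers from $(c+1)(c+2)$ to
$m(c+3)$, and $m(c+3)>n/2$. Therefore we can write
\[
 d=\sum_{\mu\in M}\delta_\mu\qquad\text{with }\delta_\mu\in\{0,\,c+2,\,c+3\}.
\]

Choose $A_\mu$ and $B_\mu$ of deficiency $\delta_\mu$ as above. By
proposition~\ref{prop:inflation}(b) we get a code of order $n$ and deficiency $d$ in which
no element of $S:=M\times S_0$ is linked to an element of $S$. As $c\ge5$,
\[
 (t+1)|S|\ge3cm>(2c+4)m\ge n .
\]
So the code is maximal by proposition~\ref{prop:obstruction}(I). This gives

\begin{theorem}
\label{thm:middle}
If $n\ge(c+2)^4$ and $(c+1)(c+2)\le d\le n/2$, then $n-d\in\Spec_t(n)$.
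\end{theorem}

\bigskip

Now let $1\le d\le c^2+3c+1=(c+1)(c+2)-1$. Here we need twisted codes of two consecutive
orders. We obtain them from orthogonal squares with a hole, in the sense of Horton
\cite{Ho74}. Apply the construction of section~\ref{sect:inflation} with $u=2$ and
complete ingredients, once with $(m,q)=(c+2,c)$ and once with $(m,q)=(c+1,c+1)$. Taking
$R_\mu=Q$ we have $R=X$. By proposition~\ref{prop:inflation}(a) the set $D$ satisfies the
hypotheses of proposition~\ref{prop:hole} with $U$ in the role of $\{1,2\}$. So there are
twisted codes of the orders
\[
 h:=c(c+2)+2\qquad\text{and}\qquad h+1=(c+1)^2+2 .
\]

Let $Q$ be a set of $h$ symbols containing $1$ and $2$, and let $A$ be a twisted code on
$Q$. In the twisted code of order $h+1$ pick a word with neither $1$ nor $2$ in the
positions $0,\ldots,t$, and call its row $\infty$. In each of these positions rename the
symbols by a bijection onto $Q\cup\{\infty\}$ which fixes $1$ and $2$ and sends the entry
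of the chosen word to $\infty$. The resulting code $B$ contains
$(\infty;\infty,\ldots,\infty)$, and $1$ and $2$ are still linked only to each other.

We apply the construction once more, now with $q=h$. Write
\[
 n=mh+u,\qquad c\le u\le c+h-1=c^2+3c+1 .
\]
Since $n\ge(c+2)^4\ge h(c^2+3c+1)+c$, we have $m\ge c^2+3c+1$, and hence $m\ge u$ and
$m\ge d$. Use the ingredients $A$ and $B$ for exactly $d$ values of $\mu$, and complete
ingredients for the others. By proposition~\ref{prop:inflation}(b) we get a code of order
$n$ and deficiency $d$. If $x$ and $x'$ are linked in it and $\pi(x)=1$, then $\pi(x')=2$,
and the same holds with $1$ and $2$ interchanged. Thus
proposition~\ref{prop:obstruction}(II) applies to $Y:=M\times\{1\}$ and
$Z:=M\times\{2\}$. We have shown

\begin{theorem}
\label{thm:high}
If $n\ge(c+2)^4$ and $1\le d<(c+1)(c+2)$, then $n-d\in\Spec_t(n)$.
\end{theorem}

\bigskip

It remains to exclude $r\le n/(t+1)$. Put $k:=t+1\ge3$. If $k$ divides $n$, let
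$\Gamma_{n,k}$ be the following $k$-partite graph. Each of its parts $V_1,\ldots,V_k$ is
divided into sets $V_i^1,\ldots,V_i^k$ of size $n/k$, and we write $V^j:=\bigcup_iV_i^j$.
Two vertices from different parts are adjacent, unless both lie in the same $V^j$ with
$j\ge3$, or one lies in $V^1$ and the other in $V^2$. We use the following case of the
multipartite Hajnal--Szemer\'edi theorem of Keevash and Mycroft \cite[Theorem~1.1]{KM15}.
For $k=3$ and $k=4$ it is due to Magyar and Martin \cite{MM02} and to Martin and
Szemer\'edi \cite{MS08}.

\begin{quote}
\emph{For every $k$ there is an $n_1$ such that the following holds for $n\ge n_1$. Let
$G$ be a $k$-partite graph with parts of size $n$ in which every vertex has at least
$(k-1)n/k$ neighbours in each of the other parts. Then the vertices of $G$ can be
partitioned into $n$ cliques of size $k$, unless $n$ is odd, $k$ divides $n$ and
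$G\cong\Gamma_{n,k}$.}
\end{quote}

Let $C$ be an $(r,n)$-code with $n\ge n_1$ and $1\le r\le n/k$. Its leave satisfies the
degree condition, because $n-r\ge(k-1)n/k$. So a row can be appended to $C$, provided that
the leave is not isomorphic to $\Gamma_{n,k}$.

Assume that it is. An independent set of $\Gamma_{n,k}$ which meets two parts is contained
in some $V^j$ with $j\ge3$, or in some $V_i^1\cup V_{i'}^2$, and the latter set has only
$2n/k<n$ vertices. So the independent sets of size $n$ are the $V_i$ and the $V^j$ with
$j\ge3$. Among these only $V_i$ meets $V_i^1$. Hence the parts of the leave must
correspond to $V_1,\ldots,V_k$.

Now take a vertex in $V^1$. As $r\ge1$, it belongs to a word of $C$. This word gives
$k\ge3$ pairwise nonadjacent vertices, one in each part. The other $k-1$ of them must lie
in $V^2$. But two vertices of $V^2$ from different parts are adjacent, a contradiction.

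So no $r\le n/(t+1)$ belongs to $\Spec_t(n)$. Theorems~\ref{thm:low}, \ref{thm:middle}
and~\ref{thm:high}, together with the complete codes, cover all other values of $r$. We
arrive at

\begin{theorem}
\label{thm:main}
Let $t\ge2$ and let $n$ be sufficiently large in terms of $t$. A maximal set of $t$
mutually orthogonal $r\times n$ Latin rectangles exists if and only if $n/(t+1)<r\le n$.
\end{theorem}

The case $t=2$ is the conjecture of Hor\'ak, Rosa and \v{S}ir\'a\v{n}.

\begin{remark}
For $r>n/3$ our examples have a stronger property: any two of the $t$ rectangles already
form a maximal pair. Indeed, omitting rectangles creates no new linked symbols, and in
this range the sets $S$ used above satisfy $3|S|>n$.
\end{remark}

\section{Some remarks on the size of $n$}
\label{sect:remarks}

The constructions need only $n\ge(c+2)^4$. Beth \cite{Be83} proved that
$N(x)\ge x^{1/14.8}$ for large $x$. So for large $t$ every $r$ with $n/(t+1)<r\le n$
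belongs to $\Spec_t(n)$ as soon as $n\ge t^{60}$.

For pairs we can do much better. Recall that $N(x)\ge2$ for $x\ge7$ and $N(x)\ge3$ for
$x\ge11$, see \cite{Handbook07}. In section~\ref{sect:spectrum} the inequality
$N(x)\ge t+1$ was used in the constructions only for $x=m$; for all other orders
$N(x)\ge t$ suffices. Moreover, for $t=2$ there are twisted codes of orders $7$ and $8$.
We describe them by a group and orbit representatives.

\vspace{2mm}
\noindent
Order $7$. Let the dihedral group of order $10$ act on $\Z_5\cup\{\alpha,\beta\}$, where
$x\mapsto x+1$ fixes $\alpha$ and $\beta$, and $x\mapsto-x$ interchanges them. It acts on
all four positions of a word simultaneously. Let $D$ be the union of the orbits of
\[
 (0;0,0,0),\quad(\alpha;1,4,0),\quad(0;\alpha,1,4),\quad(2;3,\alpha,0),\quad(0;2,3,\alpha).
\]
The orbit sizes are $5,10,10,10,10$. In any two positions exactly three representatives
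have both entries in $\Z_5$, and up to sign their differences are $0$, $1$ and $2$. Each
position contains $\alpha$ in exactly one representative. So any two words of $D$ agree at
most once, $|D|=7^2-4$, and proposition~\ref{prop:hole} applies with $\{\alpha,\beta\}$ in
the role of $\{1,2\}$.

\vspace{2mm}
\noindent
Order $8$. Let $\Z_8$ act by translation on the positions $0,1,2$. The seven rows are the
orbits of
\[
 (0,0,0),\ (0,1,3),\ (0,3,1),\ (0,2,5),\ (0,5,2),\ (0,6,7),\ (0,7,6).
\]
In any two positions the differences are the elements of $\Z_8\setminus\{4\}$. So we have
a $(7,8)$-code in which $x$ is linked only to $x+4$. It is twisted with respect to the
symbols $0$ and $4$, since its first row contains $(1,1,1)$.

\vspace{2mm}
Now let $n\ge504$. Write $n=7m+u$ with $7\le u\le13$, so that $m\ge71$. With the two codes
above, the proof of theorem~\ref{thm:high} gives all deficiencies $1\le d\le71$. Next write
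$n=17m+u$ with $7\le u\le23$, so that $m\ge29$. The proof of theorem~\ref{thm:middle} with
$c=7$ gives all deficiencies $72\le d\le n/2$. The direct sums cover $n/3<r\le n/2$. Hence

\begin{theorem}
If $n\ge504$, then there is a maximal pair of orthogonal $r\times n$ Latin rectangles for
every $r$ with $n/3<r\le n$.
\end{theorem}

The bound on $n$ in the nonexistence part of theorem~\ref{thm:main} comes from \cite{KM15}
and is not explicit, so we make no claim about the full spectrum for small orders. For all
$n$ and $t$ a standard matching argument shows that no $r\le n/(2t)$ lies in
$\Spec_t(n)$. Indeed, suppose that $j\le t$ parts of the leave have been partitioned into
$n$ cliques of size $j$. Each of these cliques can be enlarged by at least $n-jr\ge n/2$
vertices of the next part, and each such vertex enlarges at least $n-jr\ge n/2$ of the
cliques. By the marriage theorem the partition extends to $j+1$ parts, and finally to the
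whole leave.

\end{document}
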